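\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\gap}{gap}
\numberwithin{equation}{section}

\begin{document}

\title[Face numbers of random polytopes]
{Face numbers of random polytopes with vertices on the boundary of an arbitrary polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a $d$-dimensional polytope, $d\ge3$, and let $P_n$ be the convex hull
of $n$ independent random points on $\partial P$ with a common positive
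continuous density. For simple $P$ and the uniform distribution, M.~Reitzner,
C.~Sch\"utt and E.~Werner found the asymptotic expected number of facets of
$P_n$. They conjectured that for general $P$ it is proportional to the number of
flags. We prove the conjecture and extend it to faces of every dimension. We
also obtain the asymptotic variances and a central limit theorem with optimal
rate. For points chosen inside $P$, the same argument yields variance
asymptotics that were previously known for simple polytopes.
\end{abstract}

\maketitle

\section{Introduction}

The convex hull of random points chosen inside a convex body, or on the boundary
of a strictly convex one, is almost surely simplicial. Points chosen on the
boundary of a polytope behave differently. Their convex hull has one large facet
in each facet of the container, and these large facets are joined by many thin
simplices. This article determines the first order behavior of the means and
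variances of all face numbers in this model. The main result,
Theorem~\ref{main}, says that the container enters only through its number of
flags, and that the density does not enter at all.

We first fix the notation. Throughout, $P$ is a convex polytope in $\R^d$ with
interior points. We write $[X]$ for the convex hull of $X$, $\HH^j$ for the
$j$-dimensional Hausdorff measure, $V$ for the volume, and $f_k$ for the number
of $k$-dimensional faces. A \emph{flag} of $P$ is a sequence of faces
$F_0\subset\dots\subset F_{d-1}$ with $\dim F_i=i$, and $\flag(P)$ is the number
of flags. The polytope is \emph{simple} if every vertex lies in exactly $d$
facets, and then $\flag(P)=d!\,f_0(P)$.

Let $\varrho$ be a positive continuous probability density on $\partial P$ with
respect to $\HH^{d-1}$, and let $P_n$ be the convex hull of $n$ independent
points with this density. The expected number of vertices of $P_n$ can be
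studied in each facet of $P$ separately. Faces of higher dimension may join
different facets. For these, the following was proved in \cite{RSW}.

\begin{theorem}[Reitzner, Sch\"utt and Werner, 2023]\label{known}
If $P$ is simple and $\varrho$ is constant, then
\[
\E f_{d-1}(P_n)=c_d\flag(P)(\ln n)^{d-2}\bigl(1+O(1/\ln n)\bigr),
\]
where $c_d>0$ depends only on $d$.
\end{theorem}

The authors of \cite{RSW} conjectured that this formula holds for all
polytopes. We prove the following stronger statement.

\begin{theorem}\label{main}
Let $d\ge3$ and $k\in\{0,\dots,d-1\}$. There are positive constants $c^{(k,d)}$
and $v^{(k,d)}$ such that, for every polytope $P$ and every positive continuous
density $\varrho$ on $\partial P$,
\begin{align*}
\E f_k(P_n)&=c^{(k,d)}\flag(P)(\ln n)^{d-2}(1+o(1)),\\
\Var f_k(P_n)&=v^{(k,d)}\flag(P)(\ln n)^{d-2}(1+o(1)).
\end{align*}
If $\varrho$ is H\"older continuous, in particular if it is constant, then both
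terms $o(1)$ are $O(1/\ln n)$.
\end{theorem}

It is instructive to compare this with the convex hull $P(n)$ of $n$ independent
uniform points in $P$. I.~B\'ar\'any and C.~Buchta \cite{BB} proved that
\begin{equation}\label{BB}
\E f_0(P(n))\sim\frac{\flag(P)}{(d+1)^{d-1}(d-1)!}(\ln n)^{d-1},
\end{equation}
and M.~Reitzner \cite{Rei1} obtained the corresponding formulas for all $f_k$.
Variances for polygons go back to P.~Groeneboom \cite{Gro}. For a Poisson process
of intensity $n$ in a polytope of volume one, B\'ar\'any and Reitzner
\cite{BR1,BR2} proved central limit theorems. They also showed that the
variances of $f_k$ and of $nV$ are at least a positive multiple of
$(\ln n)^{d-1}$. P.~Calka and J.~E.~Yukich \cite{CY} found the asymptotics of
these variances when $P$ is simple. Our proof removes this restriction as well.

\begin{theorem}\label{inside}
Let $d\ge2$ and $k\in\{0,\dots,d-1\}$. There are positive constants $u^{(k,d)}$
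and $u^{(d,d)}$ such that, for every polytope $P$,
\begin{align*}
\Var f_k(P(n))&=u^{(k,d)}\flag(P)(\ln n)^{d-1}\bigl(1+O(1/\ln n)\bigr),\\
\Var V(P(n))&=u^{(d,d)}\flag(P)\,V(P)^2\,n^{-2}(\ln n)^{d-1}\bigl(1+O(1/\ln n)\bigr).
\end{align*}
\end{theorem}

Our last result describes the fluctuations. For a random variable $U$, let
$d_K(U)$ be the supremum distance between the distribution function of
$(U-\E U)/\sqrt{\Var U}$ and the standard normal distribution function.

\begin{theorem}\label{clt}
In the setting of Theorem~\ref{main},
\[
d_K(f_k(P_n))=O\bigl((\ln n)^{-(d-2)/2}\bigr),
\]
and this order is optimal. In the setting of Theorem~\ref{inside}, both
$d_K(f_k(P(n)))$ and $d_K(V(P(n)))$ are $O((\ln n)^{-(d-1)/2})$.
\end{theorem}

For points inside $P$, the rate obtained in \cite{BR2} is
$(\ln n)^{-(d-1)/2+o(1)}$. The optimal rate for the vertex number in a polygon
is due to A.~Gusakova, M.~Reitzner and C.~Th\"ale \cite{GRT}.

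The plan of the proof comes from the work of K.~J.~B\"or\"oczky, F.~Fodor and
D.~Hug \cite{BFH} on bodies with a rolling ball. They localize the functional to
caps of probability about $1/n$ and find a uniform majorant. At a typical
boundary point they map the cap affinely to a standard one, and they identify
the resulting universal limit by taking the body to be a ball. The curvature of
a polytope vanishes almost everywhere, so typical boundary points carry no
information here. Their role is taken by a flag together with a typical list of
widely separated scales, one for each face of the flag. The osculating
paraboloid is replaced by one or two orthants, and the ball by the regular
simplex. Decompositions along flags appear in \cite{Sch,BB,BSW}, and the diagonal
scaling of an orthant is used in \cite{CY}. To localize the face numbers
exactly, we count each face by the Euler characteristic of its set of supporting
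hyperplanes.

In Section~2 we write the functionals as sums of local terms and bound their
moments and covariances. In Section~3 we compare each term with its counterpart
in a model that does not depend on $P$. Section~4 sums these terms and shows that
the constants are positive. Section~5 contains the proof of Theorem~\ref{clt}.

\section{Localization and general estimates}

We treat the two models together. In the boundary model, let $m=d-1$ and let
$\mu$ be the measure with density $\varrho$. In the interior model, let $m=d$ and
let $\mu$ be the uniform distribution on $P$, with density $\varrho=1/V(P)$. Thus
$m\ge2$. Put
\[
\nu=n\mu,\qquad L=\log_2n,\qquad N=L^{m-1}.
\]
Let $\Xi_n$ be a set of $n$ independent points with distribution $\mu$, and let
$\eta$ be a Poisson process with intensity measure $\nu$. For a finite set $X$,
we let $\Theta(X)$ denote one of the following.
\begin{itemize}
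\item In the \emph{face case}, $\Theta(X)=f_k([X])$, diminished by $f_{d-1}(P)$
if $k=m=d-1$.
\item In the \emph{volume case}, $m=d$ and $\Theta(X)=\nu(P\setminus[X])$.
\end{itemize}

For a facet $H$ of $P$, let $\ell_H$ be the affine function which on $P$ equals
$t$ times the distance from $\aff H$. For a nonempty proper face $F$, let
$\ell_F=\sum_{H\supset F}\ell_H$, the sum being over facets. Here $t>0$ is any
number so small that all $\ell_F$ are at most $1$ on $P$. The constants implied
by $\ll$, $\gg$ and $O(\cdot)$ may depend on $P$, $\varrho$ and $t$, and $n$ is
assumed to be large.

An \emph{$m$-flag} is a sequence $\Phi=(F_0,\dots,F_{m-1})$ formed by the first
$m$ members of a flag. Let $\GG(\Phi)$ be the set of $m$-faces containing
$F_{m-1}$. It consists of $P$ if $m=d$, and of two facets if $m=d-1$. Hence the
number of $m$-flags is $2^{m-d}\flag(P)$. Extend $\Phi$ to a flag, put $F_d=P$,
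and choose $p_j$ in the relative interior of $F_j$. The functions $z_0=1$ and
$z_i=\ell_{F_{i-1}}$, $1\le i\le d$, satisfy
\begin{equation}\label{tri}
1=z_0\ge z_1\ge\dots\ge z_d\ge0\ \text{ on }P,\qquad
z_i(p_j)=0\ \text{ for }i>j,\qquad z_j(p_j)>0.
\end{equation}
In particular, $z_1,\dots,z_j$ are affine coordinates on $\aff F_j$. The
functions $z_1,\dots,z_m$ depend only on $\Phi$. For $a\in\Z^m$ and
$\alpha=(\Phi,a)$, define
\[
B_\alpha=\{x\in\R^d:\,0\le z_i(x)\le2^{-a_i}\text{ for }1\le i\le m\},
\qquad \lambda_a=n2^{-(a_1+\dots+a_m)}.
\]
Let $B'_\alpha$ be defined like $B_\alpha$, with $2^{-a_i}/(2d)$ in place of
$2^{-a_i}$. We put $a_0=0$ and call $\alpha$ a \emph{type} if
$0\le a_1\le\dots\le a_m$.

Let $\A$ be the set of affine functions $\psi$ with $\min_P\psi=0$. We think of
$\psi$ as describing the cap $P\cap\{\psi\le1\}$, and we identify $\A$ with $\R^d$
by taking gradients. The function $\ell_F$ lies in the relative interior of the
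inner normal cone of $F$. By barycentric subdivision of the normal fan, every
$\psi\in\A$ is therefore, in a unique way, a combination with positive
coefficients of the functions $\ell_F$, where $F$ runs through a (possibly empty)
chain of faces. For each chain we fix a flag containing it. Then
$\psi=\sum_{i=1}^d\xi_iz_i$ with $\xi_i\ge0$ in the coordinates of that flag. We
assign to $\psi$ the type $(\Phi,a)$, where $\Phi$ consists of the first $m$
members of the flag and
\[
a_i=\max\{a_{i-1},\lfloor\log_2\xi_i\rfloor\},\qquad 1\le i\le m,
\]
with $\log_20=-\infty$. Let $\Delta_\alpha$ be the set of functions of type
$\alpha$. These sets partition $\A$. Once the chain is given, the type restricts
each $\xi_i$ to an interval. So $\Delta_\alpha$ is a disjoint union of $O(1)$
relatively open convex polyhedra, on each of which the maps $\psi\mapsto\psi(x)$
are linear.

\begin{lemma}\label{boxes}
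Let $\alpha=(\Phi,a)$ and $\beta=(\Phi',b)$ be types.
\begin{enumerate}
\item[(i)] If $\psi\in\Delta_\alpha$, then $\psi>1$ on $P\setminus B_\alpha$, and
$\psi<1$ on $G\cap B'_\alpha$ for some $G\in\GG(\Phi)$.
\item[(ii)] $\nu(G\cap B'_\alpha)\gg\lambda_a$ for all $G\in\GG(\Phi)$.
\item[(iii)] $\nu(B_\alpha\cap B_\beta)\ll(\lambda_a\lambda_b)^{1/2}\,2^{-\|a-b\|_1/2}$.
In particular, $\nu(B_\alpha)\ll\lambda_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in P$ with $\psi(x)\le1$. If $a_i>0$, then $\xi_j\ge2^{a_i}$ for some
$j\le i$, and so $z_i(x)\le z_j(x)\le2^{-a_i}$. If $a_i=0$, then
$z_i(x)\le2^{-a_i}$ is trivial. Thus $x\in B_\alpha$. On the $m$-face $G=F_m$ of
the flag used for $\psi$, we have $\psi=\sum_{i\le m}\xi_iz_i$. Since
$\xi_i<2^{a_i+1}$, each term is less than $1/d$ on $B'_\alpha$.

(ii) Take $F_m=G$. By \eqref{tri} and the monotonicity of $a$, the set
$G\cap B'_\alpha$ contains $p_0$ and the points
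$p_0+(2d)^{-1}2^{-a_j}(p_j-p_0)$, $1\le j\le m$. Their convex hull has
$\HH^m$-measure $\gg\lambda_a/n$.

(iii) On $P\cap B_\alpha$ we have $0\le\ell_H\le2^{-a_i}$ for all facets
$H\supset F_{i-1}$. Hence $P\cap B_\alpha$ lies within distance $O(2^{-a_i})$ of
the $(i-1)$-dimensional flat $\aff F_{i-1}$. Let $G$ be any $m$-face for which
$G\cap B_\alpha\cap B_\beta$ has dimension $m$, and let $r_1\ge\dots\ge r_m$ be the
half axes of the John ellipsoid of this convex set. The ellipsoid contains an
$i$-dimensional ball of radius $r_i$, and some diameter of this ball is
orthogonal to $\aff F_{i-1}$. Therefore $r_i\ll2^{-a_i}$, and likewise
$r_i\ll2^{-b_i}$. It follows that
$\mu(B_\alpha\cap B_\beta)\ll\prod_i2^{-\max\{a_i,b_i\}}$, which is (iii).
\end{proof}

Let $\chi$ be the combinatorial Euler characteristic. It is finitely additive on
finite unions of relatively open convex polyhedra, and it equals $(-1)^j$ on such
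a polyhedron of dimension $j$, bounded or not (see \cite[Chapter~4]{vdD}). For a
set $\Delta$ of affine functions, put
\[
\Delta(S,X)=\{\psi\in\Delta:\ \psi=1\text{ on }S,\ \psi>1\text{ on }X\setminus S\}.
\]
In the face case and the volume case, respectively, define
\begin{equation}\label{score}
\begin{split}
Y_\alpha(X)&=(-1)^{d-1-k}\sum_{S\subset X,\ \#S=k+1}\chi(\Delta_\alpha(S,X)),\\
Y_\alpha(X)&=(-1)^{d-1}\int\chi(\Delta_\alpha(\{y\},X))\,\nu(dy).
\end{split}
\end{equation}
Let $Z(X)=\sum_\alpha Y_\alpha(X)$, where the sum is over all types.

\begin{lemma}\label{euler}
Let $X$ be $\Xi_n$ or $\eta$, and let $\Omega$ be the event that every $m$-face of
$P$ contains at least $d+1$ points of $X$. Almost surely on $\Omega$, we have
$\Theta(X)=Z(X)$.
\end{lemma}

\begin{proof}
Almost surely, each point of $X$ lies in the relative interior of an $m$-face
$G$, and it lies in the affine hull of some other points of $X$ only if this hull
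contains $G$. Hence, on $\Omega$, the polytope $[X]$ has dimension $d$. If
$m=d-1$, it has the $f_{d-1}(P)$ facets $[X\cap G]$, which we call \emph{large}.
Every other proper face is a simplex, and it contains no points of $X$ except its
vertices. For $u\ne0$, the minima of $\langle u,\cdot\rangle$ on $X$ and on $P$
agree only if $u$ is an inner normal of a large facet. So, for $\#S=k+1$, the set
$\A(S,X)$ is nonempty exactly if $S$ is the vertex set of a $k$-face that is not
large.

For such an $S$, let $C$ be the relatively open inner normal cone of this face of
$[X]$, and let $y\in S$. Let $\tau$ be a relatively open cone of the barycentric
subdivision. The map $\psi\mapsto\psi(y)$ is linear and positive on $C\cap\tau$,
and $\A(S,X)\cap\tau$ is its level set at height $1$. If nonempty, this level set
is a relatively open polyhedron of dimension $\dim(C\cap\tau)-1$. Summation over
$\tau$ gives
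\[
\chi(\A(S,X))=-\chi(C)=(-1)^{d-1-k}.
\]
Since $y$ lies in no $(m-1)$-face, it belongs to $B_\alpha$ for only finitely many
types. By Lemma~\ref{boxes}(i), $\A(S,X)$ meets only finitely many
$\Delta_\alpha$. The face case now follows from the additivity of $\chi$.

In the volume case, let $y\notin X$ be an interior point of $P$. The open cone
$C=\{u:\langle u,x-y\rangle>0\text{ for all }x\in X\}$ is nonempty exactly if
$y\notin[X]$. The same argument gives
$\sum_\alpha\chi(\Delta_\alpha(\{y\},X))=(-1)^{d-1}\mathbf 1\{y\notin[X]\}$. We
may integrate term by term, since the terms are $O(\mathbf 1_{B_\alpha}(y))$ and
$\sum_\alpha\nu(B_\alpha)<\infty$.
\end{proof}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and put
$w(\lambda)=\min\{\lambda^{1/8},\lambda^{-1/8}\}$.

\begin{lemma}\label{moments}
There is $\gamma>0$ with the following property. If $X$ is $\Xi_n$ or $\eta$, if
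$X_0\subset P$ has at most two points, and if $\alpha=(\Phi,a)$ and
$\beta=(\Phi',b)$ are types, then
\begin{gather}
\|Y_\alpha(X)\|_4\ll\lambda_a^{1/8}e^{-\gamma\lambda_a},\qquad
\|Y_\alpha(X\cup X_0)\|_4\ll e^{-\gamma\lambda_a},\label{mom}\\
|\Cov(Y_\alpha(\eta),Y_\beta(\eta))|\ll w(\lambda_a)\,2^{-\|a-b\|_1/4}.\label{cov}
\end{gather}
\end{lemma}

\begin{proof}
The set $\Delta_\alpha(S,X)$ is a disjoint union of $O(1)$ relatively open convex
polyhedra, so its Euler characteristic is $O(1)$. By Lemma~\ref{boxes}(i),
$Y_\alpha(X)$ depends only on $X\cap B_\alpha$. It is $O(\#(X\cap B_\alpha)^d)$ in
the face case and $O(\lambda_a)$ in the volume case. Moreover, it vanishes unless
$X$ misses one of the at most two sets $G\cap B'_\alpha$, $G\in\GG(\Phi)$. By
Lemma~\ref{boxes}(ii), this has probability at most $2e^{-\gamma_1\lambda_a}$ for
some $\gamma_1>0$. Since $\E\,\#(X\cap B_\alpha)^{8d}\ll\lambda_a+\lambda_a^{8d}$,
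the Cauchy--Schwarz inequality gives the first bound in \eqref{mom}. Adding $X_0$
increases the count by at most two and creates no empty set, which gives the
second.

Next, let $U$ and $U'$ be functions of $\eta\cap B$ and $\eta\cap B'$, for any
Borel sets $B,B'$. Obtain $\eta'$ from $\eta$ by resampling the process in
$B\cap B'$. Then $U'(\eta')$ is independent of $U(\eta)$, and
$\PP(\eta\ne\eta')\le2\nu(B\cap B')$. By H\"older's inequality,
\begin{equation}\label{resample}
|\Cov(U,U')|=\bigl|\E\,U(\eta)\bigl(U'(\eta)-U'(\eta')\bigr)\bigr|
\le3\|U\|_4\|U'\|_4\,\nu(B\cap B')^{1/2}.
\end{equation}
Together with \eqref{mom} and Lemma~\ref{boxes}(iii), this yields \eqref{cov}.
\end{proof}

Let $q(s)$ be the number of integer vectors with $0\le a_1\le\dots\le a_m$ and
sum $s$. For $s\ge0$, the usual count of partitions gives
\begin{equation}\label{count}
q(s)=\kappa s^{m-1}+O\bigl((1+s)^{m-2}\bigr),\qquad\kappa=\frac1{m!\,(m-1)!}.
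\end{equation}
As $w(n2^{-s})=2^{-|s-L|/8}$, we obtain
\begin{equation}\label{sumw}
\sum_\alpha w(\lambda_a)\ll N.
\end{equation}
The next lemma reduces all three theorems to statements about $Z(\eta)$.

\begin{lemma}\label{poisson}
We have $\|\Theta(\eta)-Z(\eta)\|_2\ll n^{-1/5}$. For a suitable coupling, also
$\|\Theta(\Xi_n)-Z(\eta)\|_2\ll n^{-1/5}$.
\end{lemma}

\begin{proof}
For $X=\Xi_n$ or $X=\eta$, the probability that $\Omega$ fails is exponentially
small in $n$. Also $\|\Theta(X)\|_4\ll n^d$, and
$\sum_\alpha\|Y_\alpha(X)\|_4\ll N$ by \eqref{mom} and \eqref{sumw}. So
$\|\Theta(X)-Z(X)\|_2$ is exponentially small by Lemma~\ref{euler}.

It remains to compare $Z(\Xi_n)$ and $Z(\eta)$. By \eqref{mom}, the types with
$\lambda_a>L^2$ contribute $O(1/n)$ in $L^4$ to both. The union $B$ of the
remaining sets $B_\alpha$ has measure $p=\mu(B)\ll L^{m+1}/n$. The binomial and
Poisson numbers of points in $B$ can be coupled to agree with probability at
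least $1-np^2$, and hence so can $\Xi_n\cap B$ and $\eta\cap B$. Therefore
\[
\|Z(\Xi_n)-Z(\eta)\|_2\ll n^{-1}+N(np^2)^{1/4}\ll n^{-1/5}.\qedhere
\]
\end{proof}

From now on, we abbreviate $Y_\alpha=Y_\alpha(\eta)$ and $Z=Z(\eta)$.

\section{Flags and normalized caps}

For a type $\alpha=(\Phi,a)$, let
\[
\gap(a)=\min_{1\le i\le m}(a_i-a_{i-1}).
\]
Most of the relevant types have a large gap. We show that in this case
$B_\alpha$ sees almost nothing of $P$ except the faces in $\GG(\Phi)$, and that
these look like orthants.

For $G\in\GG(\Phi)$, let
$W_G=\{x\in\aff G:\,z_1(x),\dots,z_m(x)\ge0\}$, so that $G\subset W_G$. Let
$\nu_\Phi$ be $n\varrho(p_0)$ times the restriction of $\HH^m$ to the union of the
sets $W_G$. In the coordinates $z_1,\dots,z_m$, the measure $\nu_\Phi$ has constant
density $nr_\Phi$ on $W_G$.

If $m=d-1$, the number $r_\Phi$ is the same for both facets. Indeed, on both sets
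$W_G$ the function $z_{d-1}$ is $t\sin\vartheta$ times the distance from
$\aff F_{d-2}$, where $\vartheta$ is the angle between the facets. So both
Jacobians equal $t\sin\vartheta$ times the Jacobian of $(z_1,\dots,z_{d-2})$ on
$\aff F_{d-2}$.

For $s\ge0$, put
\[
\varepsilon(s)=2^{-s}+\max\bigl\{|\varrho(x)-\varrho(p)|:\ p\text{ a vertex of }P,\
x\in\operatorname{supp}\mu,\ \ell_{\{p\}}(x)\le2^{-s}\bigr\}.
\]
This function decreases to zero. It does so exponentially fast if $\varrho$ is
H\"older continuous.

\begin{lemma}\label{blowup}
Let $\alpha=(\Phi,a)$ be a type and $g=\gap(a)$.
\begin{enumerate}
\item[(i)] If $\beta=(\Phi',b)$ is a type with $\Phi'\ne\Phi$, then
$\nu(B_\alpha\cap B_\beta)\ll\lambda_a2^{\|a-b\|_1-g}$.
\item[(ii)] The total variation measure satisfies
$|\nu-\nu_\Phi|(B_\alpha)\ll\lambda_a\,\varepsilon(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le i\le m-1$, let $H$ be a facet that does not contain $F_i$, and let
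$D\ge0$ be an integer. We claim that
\begin{equation}\label{thin}
\nu\bigl(B_\alpha\cap\{\ell_H\le2^{D-a_{i+1}}\}\bigr)\ll\lambda_a2^{D-g}.
\end{equation}
Let $j\le i$ be minimal with $F_j\not\subset H$. By \eqref{tri}, we have
$\ell_H=\sum_{l=j}^dc_lz_l$ with $c_j>0$. On $P\cap B_\alpha$, all $z_l$ with $l>j$
are at most $2^{-a_{j+1}}\le2^{-a_j-g}$. So the points of $P$ in the set in
\eqref{thin} satisfy
\[
z_j\le2^{M+D-g-a_j},
\]
where $M\ge0$ is an integer constant. If $g\le M+D$, then \eqref{thin} follows
from $\nu(B_\alpha)\ll\lambda_a$. Suppose that $g>M+D$. If $j=0$, there are no such
points, because $z_0=1$. If $j\ge1$, they lie in the box obtained by increasing
$a_j$ by $g-M-D$. The new vector is still nondecreasing, so
Lemma~\ref{boxes}(iii) gives \eqref{thin}.

To prove (i), choose $i$ such that the $i$-faces $F_i$ and $F'_i$ of $\Phi$ and
$\Phi'$ differ. Some facet $H$ contains $F'_i$ but not $F_i$. On $P\cap B_\beta$ we
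have $\ell_H\le\ell_{F'_i}\le2^{-b_{i+1}}$, so \eqref{thin} applies with
$D=\|a-b\|_1$.

In (ii) we may assume that $g$ is large, as both measures give $B_\alpha$ mass
$O(\lambda_a)$. There are three contributions. First, if $m=d-1$, the facets
outside $\GG(\Phi)$ contribute $O(\lambda_a2^{-g})$, by \eqref{thin} with $i=m-1$
and $D=0$. Second, the variation of $\varrho$ on $G\cap B_\alpha$, for
$G\in\GG(\Phi)$, contributes $O(\lambda_a\varepsilon(g))$, since $a_1\ge g$.

The third contribution comes from the points
$x\in(W_G\setminus G)\cap B_\alpha$. Take $F_m=G$. One of the barycentric
coordinates $\theta_0,\dots,\theta_m$ of $x$ with respect to $p_0,\dots,p_m$ is
negative. By \eqref{tri}, $\theta_i$ is a positive multiple of $z_i(x)$ plus a
fixed linear combination of $z_{i+1}(x),\dots,z_m(x)$. Hence
$z_i(x)\ll2^{-a_i-g}$ for some $i<m$, and $i\ne0$ because $g$ is large. These
points have $\nu_\Phi$-measure $O(\lambda_a2^{-g})$.
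\end{proof}

We now define the model. Fix $\Phi$, and let $\eta_\Phi$ be a Poisson process with
intensity measure $\nu_\Phi$. For every $b\in\Z^m$, let $\widetilde\Delta_b$ be
the set of functions
\[
\sum_{i=1}^m\xi_iz_i+\omega,\qquad 2^{b_i}\le\xi_i<2^{b_i+1}.
\]
Here $\omega=0$ if $m=d$. If $m=d-1$, then $\omega$ is any nonnegative multiple of
one of the two functions $\ell_G$, $G\in\GG(\Phi)$. Define $\widetilde Y_b$ by
\eqref{score}, with $\widetilde\Delta_b$, $\eta_\Phi$, $\nu_\Phi$ in place of
$\Delta_\alpha$, $X$, $\nu$.

On the sets $W_G$ we have $\omega\ge0$, and $\omega$ vanishes on one of them.
Therefore Lemma~\ref{boxes} holds for the model and for all vectors in $\Z^m$,
with $W_G$ in place of $G$ and $\bigcup W_G$ in place of $P$. Parts (ii) and (iii)
are now just volumes of coordinate boxes. In particular, $\widetilde Y_b$ depends
only on the finite set $\eta_\Phi\cap B_{(\Phi,b)}$, and the proof of
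Lemma~\ref{moments} gives \eqref{mom} and \eqref{cov} for the variables
$\widetilde Y_b$.

Consider the affine bijection of $\R^d$ with components
$2^{a_1}z_1,\dots,2^{a_m}z_m$, followed, if $m=d-1$, by $2^{a_m}\ell_G$ for one
$G\in\GG(\Phi)$. If $m=d$, it takes $W_P$ to $[0,\infty)^d$. If $m=d-1$, it takes
the two sets $W_G$ to the graphs of the functions $0$ and $x_m$ over
$[0,\infty)^m$. The image of $\nu_\Phi$ has density $r_\Phi\lambda_a$ in the first
$m$ coordinates, and the image of $\widetilde\Delta_b$ depends only on $b-a$.
Consequently,
\begin{equation}\label{universal}
\E\widetilde Y_a=J_1(r_\Phi\lambda_a),\qquad
\sum_{b\in\Z^m}\Cov(\widetilde Y_a,\widetilde Y_b)=J_2(r_\Phi\lambda_a),
\end{equation}
where the functions $J_1,J_2$ depend only on $d$, $m$ and the choice of the
functional. Both quantities in \eqref{universal} are $O(w(\lambda_a))$ for all
$a\in\Z^m$.

\begin{lemma}\label{compare}
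If $\alpha=(\Phi,a)$ is a type and $g=\gap(a)$, then
\[
\bigl|\E Y_\alpha-J_1(r_\Phi\lambda_a)\bigr|
+\Bigl|\sum_\beta\Cov(Y_\alpha,Y_\beta)-J_2(r_\Phi\lambda_a)\Bigr|
\ll w(\lambda_a)\,\varepsilon(g/2)^{1/8}.
\]
\end{lemma}

\begin{proof}
Couple $\eta$ and $\eta_\Phi$ so that they share a Poisson process with intensity
measure $\min\{\nu,\nu_\Phi\}$. We first show that
\begin{equation}\label{close}
\|Y_\alpha-\widetilde Y_a\|_2\ll w(\lambda_a)\,\varepsilon(g)^{1/4}.
\end{equation}
For $g=0$ this follows from \eqref{mom}. Let $g\ge1$. A function of type $\alpha$
then has $2^{a_i}\le\xi_i<2^{a_i+1}$ for all $i\le m$, so its chain contains
$\Phi$. Thus $\Delta_\alpha=\widetilde\Delta_a$. By Lemma~\ref{blowup}(ii), the two
processes differ in $B_\alpha$ with probability $O(\lambda_a\varepsilon(g))$. By
H\"older's inequality and \eqref{mom}, this event contributes within the bound
\eqref{close}. Outside it, $Y_\alpha=\widetilde Y_a$ in the face case. In the
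volume case, only the integrating measures differ. The difference is then
$O(\lambda_a\varepsilon(g))$, and it vanishes unless $\eta$ misses $B'_\alpha$.
This proves \eqref{close}, and with it the estimate for the expectation.

For $b\in\Z^m$, write $D=\|a-b\|_1$. We compare the two sums of covariances term
by term, and claim that every error is
\begin{equation}\label{term}
\ll w(\lambda_a)\min\{2^{-D/4},\varepsilon(g/2)^{1/4}\}
\le w(\lambda_a)\,\varepsilon(g/2)^{1/8}\,2^{-D/8}.
\end{equation}
The bound with $2^{-D/4}$ always holds by \eqref{cov}. If $D\ge g/2$, it is the
smaller of the two. Let $D<g/2$. Then $b$ is nonnegative and increasing, with
$\gap(b)>g/2$. For $\beta=(\Phi',b)$ with $\Phi'\ne\Phi$, the covariance
$\Cov(Y_\alpha,Y_\beta)$ satisfies the second bound by \eqref{resample},
\eqref{mom} and Lemma~\ref{blowup}(i). For $\beta=(\Phi,b)$, we have
\[
|\Cov(Y_\alpha,Y_\beta)-\Cov(\widetilde Y_a,\widetilde Y_b)|
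\le\|Y_\alpha-\widetilde Y_a\|_2\|Y_\beta\|_2
+\|\widetilde Y_a\|_2\|Y_\beta-\widetilde Y_b\|_2,
\]
and the second bound follows from \eqref{close} for $\alpha$ and $\beta$. Summing
\eqref{term} over $b$ and $\Phi'$ completes the proof.
\end{proof}

\section{Completing the proofs of Theorems~\ref{main} and \ref{inside}}

We sum Lemma~\ref{compare} over all types. The number of types with
$a_1+\dots+a_m=s$ and a prescribed gap is $O((1+s)^{m-2})$, because one of the $m$
differences $a_i-a_{i-1}$ is prescribed and another is determined by the rest.
So the total error is $O(R_n)$, where
\[
R_n=\sum_{s\ge0}2^{-|s-L|/8}(1+s)^{m-2}\sum_{g=0}^s\varepsilon(g/2)^{1/8}.
\]
We have $L^{m-2}\ll R_n=o(L^{m-1})$. If $\varrho$ is H\"older continuous, then
$R_n\ll L^{m-2}$.

Put $q(s)=0$ for $s<0$. By \eqref{count},
\[
|q(s)-\kappa L^{m-1}|\ll L^{m-2}(1+|s-L|)^{m-1}\qquad\text{for all }s\in\Z.
\]
Define $I_j(\lambda)=\sum_{s\in\Z}J_j(2^{-s}\lambda)$ for $j=1,2$. Since
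$|J_j(r_\Phi n2^{-s})|\ll2^{-|s-L|/8}$, we obtain from Lemmas~\ref{poisson} and
\ref{compare} that
\begin{equation}\label{almost}
\begin{split}
\E\,\Theta(\Xi_n)&=\kappa L^{m-1}\sum_\Phi I_1(nr_\Phi)+O(R_n),\\
\Var\Theta(\Xi_n)&=\kappa L^{m-1}\sum_\Phi I_2(nr_\Phi)+O(R_n).
\end{split}
\end{equation}

By definition, $I_j(2\lambda)=I_j(\lambda)$. To see that $I_1$ and $I_2$ are
constant, apply \eqref{almost} to a regular simplex with constant density. By
symmetry, $r_\Phi=r_0t^{-m}$ for all $\Phi$, where $r_0$ does not depend on $t$.
Divide by $L^{m-1}$ and let $n\to\infty$ through the powers of $2$. The left-hand
sides do not involve the auxiliary parameter $t$. Hence $I_j(r_0t^{-m})$ takes
the same value for all small $t>0$, and by periodicity $I_j$ is constant.

For an arbitrary polytope, the two sums in \eqref{almost} are therefore equal to
$2^{m-d}\flag(P)I_1$ and $2^{m-d}\flag(P)I_2$. This proves the formulas of
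Theorems~\ref{main} and \ref{inside}, including the error terms.

It remains to show that the constants are positive. As they are universal, one
example suffices for each. For Theorem~\ref{inside}, positivity follows from
Lemma~\ref{poisson} and the lower bounds of B\'ar\'any and Reitzner quoted in the
introduction. So let $m=d-1\ge2$, and let $\varrho$ be constant.

The vertices of $P_n$ are the vertices of the polytopes $[\Xi_n\cap G]$, where $G$
runs through the facets of $P$. Apart from an event of exponentially small
probability, each facet receives at least a fixed positive proportion of the
points. Applying \eqref{BB} in dimension $d-1$ and using
$\sum_G\flag(G)=\flag(P)$, we get
\[
c^{(0,d)}=\frac1{d^{\,d-2}(d-2)!}.
\]
On $\Omega$, each vertex lies in just one large facet. Hence it also lies in a
facet which is a simplex, and so in a $k$-face with $k+1$ vertices. Thus
$(k+1)f_k(P_n)\ge f_0(P_n)$ on $\Omega$, and $c^{(k,d)}>0$.

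The inequality $v^{(k,d)}>0$ follows from Lemma~\ref{poisson} and the next lemma.
As in \cite{Rei2,BR1}, the source of variance is a local configuration in which
one point changes all face numbers. We detect it by correlating with an
auxiliary variable; see \cite{ST} for related lower bounds in terms of the effect
of adding a point.

\begin{lemma}\label{positive}
Let $d\ge3$, and let $\mu$ be uniform on the boundary of $P=[0,1]^d$. Then
$\Var f_k([\eta])\gg N$ for $0\le k\le d-1$.
\end{lemma}

\begin{proof}
Let $G=P\cap\{x_d=0\}$ and $G'=P\cap\{x_{d-1}=0\}$. In the hyperplane
$x_1+\dots+x_d=1/2$, choose affinely independent points $y_1,\dots,y_{d-1}$ in the
relative interior of $G$, and a point $y_d$ in the relative interior of $G'$. Put
\[
y_0=\frac{1-\delta}{d-1}(y_1+\dots+y_{d-1}),\qquad0<\delta<1.
\]
For $0\le i\le d-1$, let $\psi_i$ be the linear function which equals $1$ at all
$y_j$ with $j\in\{0,\dots,d\}\setminus\{i\}$. Then $\psi_0=2(x_1+\dots+x_d)$, and
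$\psi_i\to\psi_0$ as $\delta\to0$. For small $\delta$, we therefore have
\begin{equation}\label{config}
\psi_0(y_0)<1,\qquad\psi_i(y_i)>1\ \ (1\le i\le d-1),\qquad
\text{all coefficients of all $\psi_i$ exceed }1.
\end{equation}
These properties persist when the $y_j$ vary in small disjoint relatively open
sets $O_0,\dots,O_{d-1}\subset G$ and $O_d\subset G'$.

Let $\mathcal I$ be the set of integer vectors with $1\le a_1\le\dots\le a_{d-1}$
and sum $\lfloor L\rfloor$. Its cardinality is of order $N$. For
$a\in\mathcal I$, let $T_a$ be the diagonal map with entries
$2^{-a_1},\dots,2^{-a_{d-1}},2^{-a_{d-1}}$. Then
\begin{equation}\label{cube}
\nu(T_aO_j)\gg1,\qquad\nu(T_aP\cap T_bP)\ll2^{-\|a-b\|_1/2}
\qquad(a,b\in\mathcal I).
\end{equation}
Let $\phi_a(x,X)$ be the indicator of the following event: $x\in T_aO_0$, and
$X\cap T_aP$ consists of exactly $d$ points, one in each of
$T_aO_1,\dots,T_aO_d$. We claim that, almost surely on $\Omega$ and for
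$\nu$-almost all $x$,
\begin{equation}\label{gain}
\phi_a(x,\eta)=1\quad\text{implies}\quad f_k([\eta\cup\{x\}])\ge f_k([\eta])+1.
\end{equation}

Write $Q=[\eta]$ and $Q'=[\eta\cup\{x\}]$, and let $S$ be the simplex spanned by
$\eta\cap T_aP$. By \eqref{config}, the functions $\psi_i\circ T_a^{-1}$ belonging
to the present points exceed $1$ on $P\setminus T_aP$. So $S$ is a facet of $Q$,
and $x$ lies beyond it. Moreover, the $d-1$ simplices $S_1,\dots,S_{d-1}$,
obtained by replacing one vertex of $S$ in $G$ by $x$, are facets of $Q'$.

Recall that a face of $Q$ is a face of $Q'$ exactly if $x$ lies strictly beneath
some facet of $Q$ containing it \cite[Theorem~5.2.1]{Gru}. One facet adjacent to
$S$ is $Q\cap G$, and its hyperplane contains $x$. Each other adjacent facet meets
$S$ in a face of some $S_i$, so $x$ lies strictly beneath it. The facets beyond
which a point lies form a connected set under adjacency. Hence $S$ is the only
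such facet. For almost all $x$, it follows that $x$ lies strictly beneath all
facets except $S$ and $Q\cap G$.

Thus the only proper faces of $Q$ that are lost are $S$, the $(d-2)$-face
$S\cap G$, and the facet $Q\cap G$. The last one is replaced by $Q'\cap G$. On the
other hand, all faces of $S_1,\dots,S_{d-1}$ that contain $x$ are new. There is at
least one of these in each dimension. Since $d\ge3$, there are at least two in
each of the dimensions $d-2$ and $d-1$. This proves \eqref{gain}.

Now put
\[
U_a=\sum_{x\in\eta}\phi_a(x,\eta\setminus\{x\})-\int\phi_a(x,\eta)\,\nu(dx),
\qquad U=\sum_{a\in\mathcal I}U_a.
\]
The variable $U_a$ is $O(1)$ and depends only on $\eta\cap T_aP$. So
\eqref{resample} and \eqref{cube} give $\Var U\ll N$. By the Mecke formula,
$\E U_a=0$ and
\[
\E\bigl(f_k([\eta])\,U_a\bigr)
=\int\E\Bigl(\phi_a(x,\eta)\bigl(f_k([\eta\cup\{x\}])-f_k([\eta])\bigr)\Bigr)\,\nu(dx)\gg1.
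\]
Here we used \eqref{gain}, the bound $\int\E\phi_a(x,\eta)\,\nu(dx)\gg1$ given by
\eqref{cube}, and the fact that the complement of $\Omega$ contributes an
exponentially small amount. Consequently,
\[
\Var f_k([\eta])\ge\frac{\Cov(f_k([\eta]),U)^2}{\Var U}\gg N.\qedhere
\]
\end{proof}

Theorems~\ref{main} and \ref{inside} are now proved.

\section{Proof of Theorem~\ref{clt}}

Let $D_xZ=Z(\eta\cup\{x\})-Z(\eta)$. We use the second order Poincar\'e inequality
of G.~Last, G.~Peccati and M.~Schulte \cite[Theorem~1.2]{LPS}, together with the
fourth moment bound in Section~4 of that paper. By H\"older's inequality, they
give the following criterion. Suppose that
\[
\|D_xZ\|_4\le h_1(x),\qquad\|D_xD_yZ\|_4\le h_2(x,y)\le h_1(x),
\]
that $\Var Z\gg N$, and that the three integrals
\begin{equation}\label{three}
\begin{gathered}
\int(h_1^2+h_1^4)\,d\nu,\qquad
\iint h_1(x)^3h_2(x,y)\,\nu(dx)\,\nu(dy),\\
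\int\Bigl(\int h_1(x)h_2(x,y)\,\nu(dx)\Bigr)^2\nu(dy)
\end{gathered}
\end{equation}
are $O(N)$. Then $d_K(Z)\ll N^{-1/2}$.

The bound $\Var Z\gg N$ follows from Section~4 and Lemma~\ref{poisson}. Since
$Y_\alpha$ depends only on the points in $B_\alpha$, \eqref{mom} allows us to take
\[
h_1(x)=C\sum_\alpha e^{-\gamma\lambda_a}\mathbf 1_{B_\alpha}(x),\qquad
h_2(x,y)=C\sum_\alpha e^{-\gamma\lambda_a}\mathbf 1_{B_\alpha}(x)\mathbf 1_{B_\alpha}(y)
\]
with a suitable constant $C$. For $p=1,2,3$, Minkowski's inequality and
Lemma~\ref{boxes}(iii) give
\begin{equation}\label{local}
\int_{B_\alpha}h_1^p\,d\nu
\ll\Bigl(\sum_\beta e^{-\gamma\lambda_b}\,\nu(B_\alpha\cap B_\beta)^{1/p}\Bigr)^p
\ll\lambda_a^{1/2}.
\end{equation}
Expanding one factor $h_1$ and using \eqref{sumw}, we get
\[
\int h_1^{p+1}\,d\nu\ll\sum_\alpha e^{-\gamma\lambda_a}\lambda_a^{1/2}\ll N.
\]
This bounds the first integral in \eqref{three}. By \eqref{local}, the second is
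$\ll\sum_\alpha e^{-\gamma\lambda_a}\lambda_a^{3/2}\ll N$. For the third,
\eqref{local} yields
\[
\int h_1(x)h_2(x,y)\,\nu(dx)
\ll\sum_\alpha e^{-\gamma\lambda_a/2}\,\mathbf 1_{B_\alpha}(y).
\]
The right-hand side has the form of $h_1$, with $\gamma/2$ in place of $\gamma$. So
its square also has integral $O(N)$. We conclude that $d_K(Z)\ll N^{-1/2}$.

By Lemma~\ref{poisson}, the standardized versions of $\Theta(\Xi_n)$ and $Z$
differ by $O(n^{-1/5})$ in $L^2$. By Chebyshev's inequality, they differ by more
than $n^{-2/15}$ with probability $O(n^{-2/15})$. Hence
\[
d_K(\Theta(\Xi_n))\le d_K(Z)+O(n^{-2/15})\ll(\ln n)^{-(m-1)/2},
\]
which gives all the upper bounds.

Finally, $f_k(P_n)$ is integer valued. Its standardized distribution function is
therefore constant on an interval of length $(\Var f_k(P_n))^{-1/2}$ containing
$0$. On this interval the normal distribution function increases by an amount of
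order $(\ln n)^{-(d-2)/2}$. So this order cannot be improved.

\end{document}
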